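\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bn}{\boldsymbol{\nabla}}

\title[Natural Saito structures via partial fractions]
{Natural Saito structures for complex reflection groups via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Konishi, Minabe and Shiraishi
on the natural Saito structure of a complex reflection group of rank $n$
whose discriminant is monic of degree $n$.
The structure is read off from the partial fraction decomposition of the
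trivial connection with respect to an invariant of highest degree.
A count of the same poles shows that certain groups have no natural Saito
structure, and we recover the classification for all irreducible groups.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Flat structures on orbit spaces}
The orbit space of a finite Coxeter group has distinguished flat coordinates,
found by Saito \cite{Saito} and Saito--Yano--Sekiguchi \cite{SYS}.
Dubrovin extended them to a Frobenius structure \cite{Dubrovin1996}, and
his almost duality \cite{Dubrovin2004} relates this structure to the
Euclidean geometry of the reflection representation.

A complex reflection group need not preserve a symmetric bilinear form, and
one works instead with Sabbah's Saito structures without metric \cite{Sabbah}.
Kato, Mano and Sekiguchi \cite{KatoManoSekiguchi} constructed such structures
for the duality groups, that is, the irreducible groups of rank $n$
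generated by $n$ reflections. Arsie and Lorenzoni \cite{AL2017} studied
them as bi-flat $F$-manifolds.

\subsection{Natural Saito structures}
Konishi, Minabe and Shiraishi \cite{KMS} developed almost duality without a
metric. They call a Saito structure on the orbit space natural if it is dual
to the trivial connection of the representation.
Their main theorem \cite[Theorem 7.5]{KMS} gives a natural polynomial Saito
structure for every group of rank $n$, irreducible or not, whose degrees exceed
one and whose discriminant $\Delta$ is monic of degree $n$ in a basic invariant
$x^1$ of highest degree.
Using branched coverings and computations for individual groups, they then
determine the natural Saito structures of all irreducible groups.

\subsection{Aim and results}
Our purpose is to give a simpler proof of that theorem, with the same
hypotheses and conclusions (Theorem \ref{main}, Corollary \ref{main-cor}).

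The idea is to regard the Christoffel symbols $\Omega_{\alpha\beta}^{\gamma}$
of the trivial connection as rational functions of the single variable $x^1$.
For suitable basic invariants they vanish at infinity, so they are the sums of
their principal parts. If $\Delta=z_1\cdots z_n$ is the factorization into
linear factors in $x^1$, this gives
\[
\Omega_{\alpha\beta}^{\gamma}
=\frac{1-d_\gamma}{d_1}\sum_{i=1}^n\frac{1}{z_i}\,
\frac{\partial z_i}{\partial x^\alpha}
\frac{\partial z_i}{\partial x^\beta}
\frac{\partial x^\gamma}{\partial z_i}~,
\qquad d_\gamma=\deg x^\gamma~.
\]
The multiplication is obtained from the coefficient of $1/x^1$ at infinity.
It is polynomial because $\Delta$ is monic, and it is associative because it
is diagonal in the coordinates $z_i$.
From the theory of reflection groups, this argument needs only the existence
of basic invariants and the product formulas for their Jacobian and for
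$\Delta$.

We also reprove the classification (Theorem \ref{classification}).
It takes the form of one criterion: an irreducible group has a natural Saito
structure with unit $e$ if and only if $\Delta$ has degree $n$ in the
direction of $e$. For this part we quote the Shephard--Todd list and known
facts about the discriminants. No result of \cite{KMS} is used in any proof.

The definitions are recalled in \S\ref{sec:def}.
The main theorem is proved in \S\ref{sec:orbit} and \S\ref{sec:monic},
and the proof is compared with earlier ones in \S\ref{sec:relation}.
The classification occupies \S\ref{sec:other} and \S\ref{sec:irreducible}.

\subsection{Conventions}
Manifolds, connections and tensors are holomorphic.
The letters $X,Y,Z$ stand for local vector fields, a multiplication is a
tensor of type $(1,2)$, and $\mathcal{L}$ is the Lie derivative.

\section{Saito structures and their duals}\label{sec:def}
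This section restates the definitions of \cite{Sabbah} and
\cite[\S2, \S3]{KMS} in tensor notation.

\subsection{The two structures}
\begin{definition}
Let $\nabla$ be a torsion-free flat connection on the tangent bundle,
$\ast$ a commutative associative multiplication with unit $e$,
and $E$ a vector field. The triple $(\nabla,\ast,E)$ is a
\emph{Saito structure} if
\begin{align*}
&\textbf{(SS1)}\ \ (\nabla_X\ast)(Y,Z)=(\nabla_Y\ast)(X,Z)~,
&&\textbf{(SS2)}\ \ \mathcal{L}_E\,\ast=\ast~,\\
&\textbf{(SS3)}\ \ \nabla e=0~,
&&\textbf{(SS4)}\ \ \nabla(\nabla E)=0~.
\end{align*}
\end{definition}

\begin{definition}
Let $\bn$ be a torsion-free flat connection on the tangent bundle,
$\star$ a commutative associative multiplication with unit $E$,
and $e$ a nonzero vector field. Put $Q(X)=\bn_Xe$.
The triple $(\bn,\star,e)$ is an \emph{almost Saito structure} with parameter
$r\in\CC$ if
\begin{align*}
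&\textbf{(ASS1)}\ \ (\bn_X\star)(Y,Z)=(\bn_Y\star)(X,Z)~,\\
&\textbf{(ASS2)}\ \ (\mathcal{L}_e\,\star)(X,Y)=-e\star X\star Y~,\\
&\textbf{(ASS3)}\ \ \bn_XE=rX~,\\
&\textbf{(ASS4)}\ \ (\bn_XQ)(Y)=-Q(X\star Y)~.
\end{align*}
It is \emph{regular} if $Q$ is invertible.
\end{definition}

In the regular case, $\bn$ and $e$ determine $\star$ by (ASS4).
Two structures of either kind are \emph{equivalent} if they differ only by the
rescaling $e\mapsto ce$, $\ast\mapsto c^{-1}\ast$ with $c\in\CC^*$.

\subsection{Almost duality}
The \emph{dual} with parameter $r$ of a Saito structure $(\nabla,\ast,E)$ is
the triple $(\bn,\star,e)$ given, on the open set where $E\,\ast$ is
invertible, by
\begin{equation}\label{dual}
\begin{split}
X\star Y&=(E\,\ast)^{-1}(X\ast Y)~,\\
\bn_XY&=\nabla_XY+(r\,\mathrm{Id}-\nabla E)(X\star Y)~.
\end{split}
\end{equation}
This is always an almost Saito structure \cite[Proposition 3.1]{KMS}, but in
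our case we will check the axioms directly.
From \eqref{dual} and $\nabla e=0$ we get $e\,\star=(E\,\ast)^{-1}$ and
\begin{equation}\label{recover}
e\star(X\ast Y)=X\star Y~,\qquad Q(X\ast Y)=\bn_XY-\nabla_XY~.
\end{equation}
So the dual determines the Saito structure on that open set.

\section{The natural connection on the orbit space}\label{sec:orbit}
In this section $G$ is any finite complex reflection group acting on
$V=\CC^n$. We fix the notation and find the polar part of the trivial
connection along the discriminant.

\subsection{The orbit space}
Choose basic invariants $x^1,\ldots,x^n$, that is, homogeneous generators of
$\CC[V]^G$, with degrees $d_1\geq\cdots\geq d_n$.
They identify $M=V/G$ with $\CC^n$. We write
\[
x'=(x^2,\ldots,x^n)~,\qquad
\partial_\alpha=\frac{\partial}{\partial x^\alpha}~,\qquad
E=\sum_{\alpha=1}^n\frac{d_\alpha}{d_1}\,x^\alpha\partial_\alpha~.
\]
For a reflection hyperplane $H=\ker L_H$, let $G_H$ be its pointwise
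stabilizer, a cyclic group of order $m_H\geq2$.
In linear coordinates $u^1,\ldots,u^n$ on $V$, the Jacobian and the
discriminant $\Delta\in\CC[x]$ are, up to nonzero constants,
\begin{equation}\label{jacobian}
\det\Big(\frac{\partial x^\alpha}{\partial u^i}\Big)=\prod_HL_H^{m_H-1}~,
\qquad \Delta=\prod_HL_H^{m_H}~.
\end{equation}
See \cite[Theorem 6.42, Definition 6.44]{OrlikTerao}.
We rescale $\Delta$ freely, and put $M_0=\{\Delta\neq0\}\subset M$.

The trivial connection of $V$ descends to a connection $\bn^V$ on $M_0$.
Its Christoffel symbols
\[
\Omega_{\alpha\beta}^\gamma=\sum_{i=1}^n
\frac{\partial x^\gamma}{\partial u^i}
\frac{\partial^2u^i}{\partial x^\alpha\partial x^\beta}
\]
are rational functions of $x$, homogeneous of degree
$d_\gamma-d_\alpha-d_\beta$. Let $\Omega_\alpha$ be the matrix with
$\Omega_{\alpha\beta}^\gamma$ in row $\gamma$ and column $\beta$.
Since $\bn^V$ is torsion free and flat,
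\begin{equation}\label{flat}
\Omega_{\alpha\beta}^\gamma=\Omega_{\beta\alpha}^\gamma~,\qquad
\partial_\alpha\Omega_\beta-\partial_\beta\Omega_\alpha
+[\Omega_\alpha,\Omega_\beta]=0~.
\end{equation}
The field $d_1E$ is the image of $\sum_iu^i\partial/\partial u^i$.
Hence $\bn^V_XE=X/d_1$, or in coordinates
\begin{equation}\label{euler}
\sum_{\beta=1}^n\Omega_{\alpha\beta}^\gamma\,E(x^\beta)
=\lambda_\gamma\,\delta_\alpha^\gamma~,\qquad
\lambda_\gamma:=\frac{1-d_\gamma}{d_1}~.
\end{equation}

\begin{definition}[{\cite[\S6.3]{KMS}}]
An almost Saito structure $(\bn,\star,e)$ on $M_0$ is \emph{natural} if
$\bn=\bn^V$, the unit of $\star$ is the above field $E$, and $e$ is a
polynomial vector field of degree $-d_1$.
A Saito structure on an open subset of $M$ is \emph{natural} if its dual with
parameter $1/d_1$ is a natural almost Saito structure.
A Saito structure on $M$ is \emph{polynomial} if some set of basic invariants
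is a flat coordinate system in which $\ast$ has polynomial coefficients.
\end{definition}

We identify natural Saito structures that agree on $M_0$.

\subsection{The poles of $\bn^V$}
Call a point of $\{\Delta=0\}$ \emph{ordinary} if it is the image of a point
lying on exactly one reflection hyperplane.

\begin{lemma}\label{local}
Let $q$ be an ordinary point. Then $d\Delta(q)\neq0$.
If $z$ is the product of $\Delta$ with a unit at $q$, then near $q$
\[
\Omega_{\alpha\beta}^\gamma
=a^\gamma\,\frac{\partial_\alpha z\,\partial_\beta z}{z}+\text{holomorphic}~,
\]
where $a=\sum_\gamma a^\gamma\partial_\gamma$ is a holomorphic vector field
such that $dz(a)\neq0$ at $q$.
\end{lemma}
\begin{proof}
Let $p\in H$ lie over $q$, and put $m=m_H$. Choose linear coordinates such that
$u^1=L_H$ and $u^2,\ldots,u^n$ are $G_H$-invariant.
Then the $x^\alpha$ are polynomials in
\[
y^1=(u^1)^m~,\quad y^2=u^2~,\quad\ldots~,\quad y^n=u^n~.
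\]
By \eqref{jacobian}, $\det(\partial x/\partial y)$ and $\Delta/y^1$ do not
vanish at $p$. So $y$ is a coordinate system at $q$, we have
$d\Delta(q)\neq0$, and $y^1=fz$ with $f$ a unit.

The functions $(y^1)^{1/m},y^2,\ldots,y^n$ are flat coordinates of $\bn^V$.
Thus its only nonzero Christoffel symbol in the coordinates $y$ is
$(\frac1m-1)/y^1$, with all three indices equal to $1$.
Under a change of coordinates, Christoffel symbols transform as a tensor up to
holomorphic terms. Since
\[
\frac{dy^1\otimes dy^1}{y^1}=f\,\frac{dz\otimes dz}{z}+\text{holomorphic}~,
\]
we can take $a=(\frac1m-1)f\,\partial/\partial y^1$.
Then $dz(a)=\frac1m-1$ at $q$.
\end{proof}

\begin{corollary}\label{global}
(1) $\Delta$ has no multiple factor, and
$\Delta\,\Omega_{\alpha\beta}^\gamma\in\CC[x]$.
\\
(2) Let $N$ be the degree of $\Delta$ in $x^1$. There is a nonempty open set
$W=\CC\times W'\subset M$, with $x'$ ranging over $W'$, on which all zeros of
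$\Delta$ are ordinary and
\[
\Delta=c(x')\,z_1\cdots z_N~,\qquad z_i=x^1-\rho_i(x')~.
\]
Here $c$ has no zero, and the $\rho_i$ are holomorphic with pairwise distinct
values.
\end{corollary}
\begin{proof}
The zeros of $\Delta$ that are not ordinary form an algebraic set of dimension
at most $n-2$. So every component of $\{\Delta=0\}$ contains ordinary points,
and Lemma \ref{local} gives (1). For generic $x'$, the line $\CC\times\{x'\}$
misses this algebraic set, and by (1) it contains $N$ distinct zeros of
$\Delta$. Take for $W'$ a small ball around such an $x'$.
\end{proof}

\section{The case of a monic discriminant of degree $n$}\label{sec:monic}
\subsection{Assumptions}\label{sec:assumptions}
Throughout this section we impose the two conditions of \cite[\S7.1]{KMS}:
\begin{enumerate}
\item[(i)] every degree $d_\alpha$ is greater than $1$;
\item[(ii)] for the chosen basic invariants, $\Delta$ is monic of degree $n$ in
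$x^1$.
\end{enumerate}
We put $e=\partial_1$ and
$\Lambda=\mathrm{diag}(\lambda_1,\ldots,\lambda_n)$.
Condition (i) says that $\Lambda$ is invertible.

\subsection{The connection at infinity}\label{sec:infinity}
The polynomial $\Delta\,\Omega_{\alpha\beta}^\gamma$ has weighted degree
$nd_1+d_\gamma-d_\alpha-d_\beta<(n+1)d_1$, so its degree in $x^1$ is at most
$n$. Division by the monic polynomial $\Delta$ gives an expansion
\begin{equation}\label{expansion}
\Omega_\alpha=\Gamma_\alpha+\frac{A_\alpha}{x^1}+O\big((x^1)^{-2}\big)
\qquad(x^1\to\infty)
\end{equation}
whose coefficients are matrices over $\CC[x']$.
Let $\nabla$ be the connection on $M$ with connection matrices $\Gamma_\alpha$.

\begin{lemma}\label{flat-coordinates}
The connection $\nabla$ is torsion free and flat. It has flat coordinates
which are basic invariants of the form
\[
t^\gamma=x^\gamma+(\text{a polynomial in the $x^\beta$ with
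$d_\beta<d_\gamma$})~.
\]
\end{lemma}
\begin{proof}
The first assertion is the constant term of \eqref{flat} at $x^1=\infty$.
As $M=\CC^n$ is simply connected, there is then a unique entire function
$t^\gamma$ with $\nabla dt^\gamma=0$, $t^\gamma(0)=0$ and
$dt^\gamma(0)=dx^\gamma(0)$. By homogeneity, the scalings
$x^\alpha\mapsto s^{d_\alpha}x^\alpha$ preserve $\nabla$, so uniqueness forces
$t^\gamma$ to be homogeneous of degree $d_\gamma$. Hence it is a polynomial.
Its linear part is $x^\gamma$, and its other monomials can only contain
variables of lower degree.
\end{proof}

The change from $x$ to $t$ satisfies $t^1-x^1\in\CC[x']=\CC[t^2,\ldots,t^n]$,
so it preserves $e$ and condition (ii). Its Jacobian matrix does not depend on
$x^1$, so the components of the tensor $\bn^V-\nabla$ still tend to zero as
$t^1\to\infty$. We may therefore \emph{assume from now on that $x=t$, that is,
$\Gamma_\alpha=0$}. The coefficient of $1/x^1$ in \eqref{flat} then reads
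\begin{equation}\label{closed}
\partial_\alpha A_\beta=\partial_\beta A_\alpha~.
\end{equation}

\subsection{Partial fractions and the Saito structure}\label{sec:fractions}
Write $\Delta=z_1\cdots z_n$ on the open set $W$ of Corollary \ref{global}.

\begin{lemma}\label{key}
The functions $z_1,\ldots,z_n$ are local coordinates on $W$, and
\begin{equation}\label{key-formula}
\Omega_{\alpha\beta}^\gamma=\lambda_\gamma\sum_{i=1}^n
\frac{\partial x^\gamma}{\partial z_i}\,
\frac{\partial_\alpha z_i\,\partial_\beta z_i}{z_i}~,\qquad
e=\sum_{i=1}^n\partial_{z_i}~,\qquad E=\sum_{i=1}^nz_i\,\partial_{z_i}~.
\end{equation}
\end{lemma}
\begin{proof}
Clearly $e(z_i)=1$. Since $\Delta$ is homogeneous, its roots $\rho_i$ are
homogeneous of degree $d_1$, so $E(z_i)=z_i$.

For fixed $x'$, the rational function $\Omega_{\alpha\beta}^\gamma$ of $x^1$
vanishes at infinity and is therefore the sum of its principal parts.
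These are given by Lemma \ref{local}. As $\partial_\alpha z_i$ does not depend
on $x^1$, we obtain
\[
\Omega_{\alpha\beta}^\gamma=\sum_{i=1}^na_i^\gamma(x')\,
\frac{\partial_\alpha z_i\,\partial_\beta z_i}{z_i}
\]
for some functions $a_i^\gamma$.
Substituting this in \eqref{euler} and using $E(z_i)=z_i$ gives
\[
\sum_{i=1}^na_i^\gamma\,\partial_\alpha z_i
=\lambda_\gamma\,\delta_\alpha^\gamma~.
\]
The left side is a product of two square matrices, and the right side is the
invertible matrix $\Lambda$. So $(\partial_\alpha z_i)$ is invertible and
$a_i^\gamma=\lambda_\gamma\,\partial x^\gamma/\partial z_i$.
\end{proof}

Define multiplications $\star$ on $M_0$ and $\ast$ on $M$ by letting
$\partial_\alpha\,\star$ and $\partial_\alpha\,\ast$ have the matrices
\begin{equation}\label{BC}
B_\alpha=\Lambda^{-1}\Omega_\alpha\qquad\text{and}\qquad
C_\alpha=\Lambda^{-1}A_\alpha=\lim_{x^1\to\infty}x^1B_\alpha~.
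\end{equation}
In \eqref{key-formula}, the matrix $(\partial_\alpha z_i)$ and its inverse do
not depend on $x^1$, and $x^1/z_i\to1$. Hence on $W$
\begin{equation}\label{diagonal}
\partial_{z_i}\star\partial_{z_j}=\frac{\delta_{ij}}{z_i}\,\partial_{z_i}~,
\qquad
\partial_{z_i}\ast\partial_{z_j}=\delta_{ij}\,\partial_{z_i}~.
\end{equation}

\begin{theorem}\label{main}
Let $G$ be a finite complex reflection group satisfying (i) and (ii).
\\
(1) The connection $\nabla$ is torsion free and flat.
\\
(2) The multiplication $\ast$ is commutative and associative, with unit
$e=\partial_1$.
\\
(3) The triple $(\nabla,\ast,E)$ is a polynomial Saito structure on all of $M$.
\\
(4) The dual with parameter $1/d_1$ is defined exactly on $M_0$ and equals
$(\bn^V,\star,e)$. It is a regular natural almost Saito structure.
\\
(5) In the original basic invariants of \S\ref{sec:assumptions}, the matrix of
$\partial_\alpha\,\ast$ is $\Omega_1^{-1}(\Omega_\alpha-\Gamma_\alpha)$.
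\end{theorem}

The formula in (5) is the definition of $\ast$ in \cite{KMS}, so (1)--(4) are
the assertions of \cite[Theorem 7.5]{KMS}.

\begin{proof}
All tensors involved are rational in $x$, so identities between them may be
checked on $W$. Part (1) is in Lemma \ref{flat-coordinates}, and (2) is visible
in \eqref{diagonal}.

(3) The basic invariants $x$ are flat, and $C_\alpha=\Lambda^{-1}A_\alpha$ has
entries in $\CC[x']$. Condition (SS1) is \eqref{closed}.
Condition (SS2) follows from \eqref{diagonal} and
$E=\sum_iz_i\partial_{z_i}$. Conditions (SS3) and (SS4) hold because $e$ is
constant and $E$ is linear in the flat coordinates.

(4) The eigenvalues of $E\,\ast$ are the $z_i$, so $\det(E\,\ast)=\Delta$ and
the dual is defined on $M_0$. By \eqref{diagonal} the dual multiplication is
$\star$, which is commutative and associative with unit $E$.
The matrix of $\frac1{d_1}\mathrm{Id}-\nabla E$ is $\Lambda$, so the dual
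connection has matrices $\Lambda B_\alpha=\Omega_\alpha$ and is $\bn^V$.
The matrix of $Q$ is $\Omega_1=\Lambda B_1$. It is invertible on $M_0$, because
$B_1$ represents $(E\,\ast)^{-1}$.

It remains to check the four axioms. Condition (ASS3) is \eqref{euler}.
Condition (ASS2) follows from \eqref{diagonal} and $e(1/z_i)=-1/z_i^2$; in
matrices it says $\partial_1B_\alpha=-B_1B_\alpha$. With \eqref{flat} this gives
\[
\partial_\alpha\Omega_1+[\Omega_\alpha,\Omega_1]=\partial_1\Omega_\alpha
=-\Lambda B_1B_\alpha=-\Omega_1B_\alpha~,
\]
which is (ASS4). Finally, (ASS1) is the identity
\begin{multline*}
\partial_\alpha B_\beta+[\Omega_\alpha,B_\beta]
-\partial_\beta B_\alpha-[\Omega_\beta,B_\alpha]\\
=\Lambda^{-1}\big(\partial_\alpha\Omega_\beta-\partial_\beta\Omega_\alpha
+[\Omega_\alpha,\Omega_\beta]\big)+\Lambda[B_\alpha,B_\beta]=0~.
\end{multline*}

(5) This is the second equation of \eqref{recover}, written in the original
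coordinates. There too $e=\partial_1$, so $Q$ has matrix $\Omega_1$.
\end{proof}

\begin{corollary}\label{main-cor}
Under (i) and (ii), there are exactly one natural almost Saito structure and
exactly one natural Saito structure with $e=\partial_1$. The first is regular,
and the second extends to a polynomial Saito structure on $M$.
If the degree $d_1$ occurs only once, every natural structure is equivalent to
one of these.
\end{corollary}
\begin{proof}
Only uniqueness is left to prove. Since $Q=\bn^Ve$ is invertible, (ASS4)
determines $\star$, and then \eqref{recover} determines $\ast$ and $\nabla$.
If $d_1$ occurs only once, every polynomial vector field of degree $-d_1$ is a
constant multiple of $\partial_1$.
\end{proof}

\begin{remark}
By \eqref{diagonal}, $\ast$ can be computed from $\Delta$ and $e$ alone.
For the dihedral group $G(m,m,2)$ we have $\Delta=(x^1)^2-4(x^2)^m$ and
$z_{1},z_{2}=x^1\pm2(x^2)^{m/2}$. So
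$\partial_2\ast\partial_2=m^2(x^2)^{m-2}\partial_1$, as in the tables of
\cite{KMS}.
\end{remark}

\subsection{Relationship to earlier work}\label{sec:relation}
The definition of $\nabla$ by the leading term of \eqref{expansion}, the degree
count behind it and the polynomiality of $\Delta\,\Omega_\alpha$ are due to
Konishi, Minabe and Shiraishi \cite{KMS}.
They go on to bound the poles of $\det\Omega_1$, $\Omega_1^{-1}$ and
$\Omega_1^{-1}\Omega_\alpha$, derive associativity by a matrix computation with
the curvature, and apply their general duality theorem
(Proposition 6.1 with Appendix A, Lemmas 7.2 and 7.4, and Proposition 3.1 of
\emph{loc.\,cit.}). Lemma \ref{key} makes these steps unnecessary.

Kato, Mano and Sekiguchi \cite{KatoManoSekiguchi} construct an Okubo system
from a normalized basis of logarithmic vector fields. They obtain the Saito
structure from a primitive section of the associated Saito bundle.
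The coordinates $z_i$ and partial fractions with residues of rank one already
appear in their analysis of such systems
\cite[\S2, \S3]{KatoManoSekiguchi}, and the use of the eigenvalues of $E\,\ast$
as canonical coordinates goes back to Dubrovin \cite{Dubrovin1996}.
What we add is that the decomposition of $\bn^V$ itself is available before any
structure has been built, and that \eqref{euler} determines all its residues.

The relation $B_\alpha=\Lambda^{-1}\Omega_\alpha$, which we take as a
definition, is a formula of Arsie and Lorenzoni \cite[Theorem 5.3]{AL2017}.
In \cite{AL2026} they start from the known natural structure and describe
$\star$ by its poles along the hyperplanes in $V$.
Satake \cite{Satake} and Konishi--Minabe \cite{KM} describe the flat
coordinates and $\ast$ by Taylor expansion at a regular eigenvector. They too
rely on the earlier existence theorems.

\section{An obstruction and a branched covering}\label{sec:other}
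We now drop the assumptions (i) and (ii). Let $e\neq0$ be a polynomial vector
field of degree $-d_1$. It is a constant combination of the $\partial_\alpha$
with $d_\alpha=d_1$, so $e=\partial_1$ after a linear change of basic
invariants. We write $\deg_e\Delta$ for the degree of $\Delta$ in $x^1$, which
is the largest $N$ such that $e^N(\Delta)\neq0$.

\subsection{Counting poles}
\begin{proposition}\label{obstruction}
If $(\bn^V,\star,e)$ is a natural almost Saito structure, then
$\deg_e\Delta\leq n$.
\end{proposition}
\begin{proof}
Let $P$ be the matrix of $e\,\star$. With $X=e$, conditions (ASS2) and (ASS4)
become
\[
\partial_1P=-P^2~,\qquad \partial_1\Omega_1=-\Omega_1P~.
\]
Restrict them to a line $\CC\times\{x'\}$ in the set $W$ of Corollary
\ref{global}. Translate $x^1$ to a coordinate $s$ on this line whose origin
lies in $M_0$. Near $s=0$ the unique solution is
\[
P(s)=P(0)\big(I+sP(0)\big)^{-1}~,\qquad
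\Omega_1(s)=\Omega_1(0)\big(I+sP(0)\big)^{-1}~.
\]
So the rational matrix $\Omega_1$ has at most $n$ poles on the line.
On the other hand, Lemma \ref{local} shows that
$\mathrm{tr}\,\Omega_1=dz_i(a)/z_i+\text{holomorphic}$ has a pole at each of the
$\deg_e\Delta$ points $z_i=0$.
\end{proof}

\subsection{Removing one component of the discriminant}
The idea of descending from a normal reflection subgroup is taken from
\cite[\S8]{KMS}. We find the subgroup from the shape of $\Delta$.

\begin{proposition}\label{covering}
Let $G$ be irreducible. Suppose that $\Delta=x^k\Delta'$ for some $k\neq1$,
that $\Delta'$ is monic of degree $n$ in $x^1$, and that $d_\alpha<d_1$ for
$\alpha\neq1,k$.
\\
(1) $G$ has an irreducible normal reflection subgroup $K$ which satisfies (i)
and (ii), such that $V/K\to M$ is a cyclic covering branched along
$\{x^k=0\}$.
\\
(2) The natural Saito structure of $K$ descends to a natural Saito structure
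for $G$ on $\{x^k\neq0\}$. Its unit is $\partial_1$ and its dual is regular.
\end{proposition}
\begin{proof}
(1) The hyperplanes lying over the irreducible hypersurface $\{x^k=0\}$ form
one $G$-orbit $\mathcal{B}$. Let $m$ be their common value of $m_H$.
Since $\Delta$ has no multiple factor in $\CC[x]$, we have, up to constants,
\[
x^k=w^m~,\qquad w=\prod_{H\in\mathcal{B}}L_H~,\qquad
\Delta'=\prod_{H\notin\mathcal{B}}L_H^{m_H}~.
\]
The group $G$ acts on $w$ by a character $\chi$ with $\chi^m=1$.
Put $K=\ker\chi$.

A semi-invariant of $G_H$ that does not vanish identically on $H$ is
$G_H$-invariant. For $H\notin\mathcal{B}$ this applies to $w$, so
$G_H\subset K$. For $H\in\mathcal{B}$ it applies to $w/L_H$, so $G_H$ acts on
$L_H$ by $\chi$, and $G_H\cap K=\{1\}$. Thus $G/K$ is cyclic of order $m$.
Moreover, a polynomial transforming by $\chi^j$ with $0\leq j<m$ is divisible by
$L_H^j$ for each $H\in\mathcal{B}$, so it is $w^j$ times a $G$-invariant. Hence
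\[
\CC[V]^K=\CC[x^1,\ldots,x^{k-1},w,x^{k+1},\ldots,x^n]~.
\]
A finite linear group with a polynomial ring of invariants is generated by
reflections \cite{ShephardTodd}. So $K$ is a reflection group. Its highest
degree $d_1$ occurs only once and its discriminant is $\Delta'$, which gives
(ii). Since $G$ is irreducible and $n\geq2$, no linear form is a semi-invariant
of $G$, which gives (i).

If $K$ were reducible, it would be a product of two nontrivial reflection
groups acting on complementary subspaces. As $d_1$ occurs only once,
$\partial_1$ would annihilate the discriminant of one of them. This is
impossible, since $\Delta'$ is monic in $x^1$.

(2) The covering $w\mapsto w^m$ is unramified over $\{x^k\neq0\}$. It carries
$\bn^V$, $E$ and $\partial_1$ for $K$ to the same objects for $G$.
The deck transformations preserve these objects, so by the uniqueness in
Corollary \ref{main-cor} they also preserve $\star$, $\ast$ and $\nabla$.
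Everything therefore descends. The axioms, the relations \eqref{dual} and
regularity are local conditions, and the dual is defined on
$\{x^k\Delta'\neq0\}=M_0$.
\end{proof}

\section{The irreducible groups}\label{sec:irreducible}
In this section $G$ is irreducible and nontrivial, so (i) holds.
We list the discriminants and then apply the results above.

\subsection{The discriminants}\label{sec:list}
Condition (ii) holds if and only if $G$ is a duality group
\cite[Theorem 2.4]{Bessis}, and in that case $d_1$ occurs only once
\cite[\S12.6]{LehrerTaylor}. The other groups of the Shephard--Todd list
\cite{ShephardTodd} are $G(m,p,n)$ with $1<p<m$ and $n\geq2$, seven exceptional
groups of rank two, and $G_{31}$.

\subsubsection{The groups $G(m,p,n)$ with $1<p<m$}
Basic invariants are the elementary symmetric functions
$\sigma_1,\ldots,\sigma_{n-1}$ of the $(u^i)^m$, together with
$y=(u^1\cdots u^n)^{m/p}$. The highest degree is
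$d_1=\deg\sigma_{n-1}=(n-1)m$, and it occurs only once unless $p=n=2$. We have
\[
\Delta=y\,\Delta'~,\qquad \Delta'=\prod_{i<j}\big((u^i)^m-(u^j)^m\big)^2~.
\]
The invariant $\Delta'$ has degree $nd_1$. It does not vanish identically on
the $\sigma_{n-1}$-axis, because $T^n-T$ has distinct roots. So, up to a
constant, it is monic of degree $n$ in $\sigma_{n-1}$.
For $p=n=2$ we get $\Delta=y(\sigma_1-2y)(\sigma_1+2y)$.

\subsubsection{The exceptional groups of rank two}
For suitable basic invariants $(x,y)=(x^1,x^2)$, the classical relations among
the polyhedral forms give the following discriminants; see
\cite[Chapter 6]{LehrerTaylor}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|}\hline
G&(d_1,d_2)&\Delta\\\hline
G_7,\ G_{11},\ G_{19}&(12,12),\ (24,24),\ (60,60)&xy(x-y)\\\hline
G_{15}&(24,12)&xy(x-y^2)\\\hline
G_{12}&(8,6)&x^3-y^4\\\hline
G_{13}&(12,8)&x(x^2-y^3)\\\hline
G_{22}&(20,12)&x^3-y^5\\\hline
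\end{array}
\]

\subsubsection{The group $G_{31}$}
The degrees are $24,20,12,8$ and the codegrees are $0,12,16,28$.
There are $60$ reflection hyperplanes, all with $m_H=2$, so $\deg\Delta=120$.
If $d$ divides as many degrees as codegrees, then some element of $G$ has an
eigenvector $v$ outside all reflection hyperplanes whose eigenvalue has order
$d$ \cite[Theorem 11.28]{LehrerTaylor}. Take $d=24$. Then
$x^2,x^3,x^4$ vanish at $v$ while $\Delta$ does not. So $\Delta$ has degree $5$
in $x^1$.

\subsection{Existence and uniqueness}
\begin{theorem}\label{classification}
Let $G$ be a nontrivial irreducible finite complex reflection group of rank
$n$, and let $e\neq0$ be a polynomial vector field on $M$ of degree $-d_1$.
A natural (almost) Saito structure with this $e$ exists if and only if
$\deg_e\Delta=n$, and it is then unique.
Up to equivalence, the number of natural (almost) Saito structures is
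\begin{enumerate}
\item[(a)] one for the duality groups;
\item[(b)] zero for $G_{12}$, $G_{13}$, $G_{22}$ and $G_{31}$;
\item[(c)] one for $G_{15}$ and for $G(m,p,n)$ with $1<p<m$, $n\geq2$ and
$(p,n)\neq(2,2)$;
\item[(d)] three for $G_7$, $G_{11}$, $G_{19}$ and $G(2l,2,2)$ with $l>1$.
\end{enumerate}
In case (a) the Saito structure is polynomial. In cases (c) and (d) each
structure is induced by a branched covering from the orbit space of a duality
group.
\end{theorem}
\begin{proof}
We use the discriminants of \S\ref{sec:list}.
In cases (a), (b) and (c) the degree $d_1$ occurs only once, so we may take
$e=\partial_1$. Case (a) is Corollary \ref{main-cor}.
In case (b) we have $\deg_e\Delta=n+1$, and Proposition \ref{obstruction}
applies. In case (c) we have $\deg_e\Delta=n$, and Proposition \ref{covering}
applies.

In case (d), $n=2$, $d_1=d_2$, and $\Delta=\ell_1\ell_2\ell_3$ is a product of
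three pairwise independent linear forms in $x^1,x^2$.
If no $e(\ell_j)$ vanishes, then $\deg_e\Delta=3$ and Proposition
\ref{obstruction} excludes $e$. This leaves the three directions given by
$e(\ell_j)=0$. For each of them, take $x^2=\ell_j$ and a linear form $x^1$ with
$e(x^1)=1$. Then $\deg_e\Delta=2$ and Proposition \ref{covering} applies.

All the almost Saito structures obtained are regular. So uniqueness for a given
$e$ follows from (ASS4) and \eqref{recover}.
\end{proof}

\end{document}
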